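\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*,itemsep=3pt,topsep=5pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\De{\Delta}
\newcommand\bbZ{\mathbb Z}
\newcommand\calC{\mathcal C}
\newcommand\calT{\mathcal T}
\newcommand\calU{\mathcal U}
\newcommand\Db{\mathcal D^{\mathrm b}}
\newcommand\Kb{\mathcal K^{\mathrm b}}
\newcommand\Lox{\otimes^{\mathbf L}}
\renewcommand\mod{\operatorname{mod}}
\newcommand\umod{\operatorname{\underline{mod}}}
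\newcommand\uHom{\operatorname{\underline{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\prj}{prj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\typ}{typ}
\newcommand\step[2]{\par\medskip\noindent\textbf{(#1) #2}}

\title[Multifold extensions of affine type: a short proof]
{A short proof of the derived equivalence classification
of multifold extensions of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asashiba has classified the twisted and generalized multifold extensions of
piecewise hereditary algebras of affine type up to derived and stable
equivalence. We give a short proof that treats all types at once. When the
base algebras are hereditary, we show that a stable equivalence, corrected by
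powers of the syzygy and Nakayama functors, sends one base to a tilting module
over the other, and that this module conjugates the two twists. The proof
needs neither covering theory, nor the structure of the derived Picard group,
nor the earlier classification in tree type. It also applies to all wild
hereditary types.
\end{abstract}

\maketitle

\section{Introduction and the classification theorem}

Asashiba \cite{Asa02} classified the twisted multifold extensions of piecewise
hereditary algebras of tree type up to derived and stable equivalence. In type
$\widetilde A$ a twist can carry a continuous parameter, and Asashiba, Itaba
and Saor\'in \cite{AIS} found a family of such extensions that share their
stable Auslander--Reiten quiver but are not all derived equivalent. The
classification for every affine type was then obtained in
\cite[Theorem~1.2]{Asa26}. Our purpose is to give a short proof of that theorem.

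We begin with the notation needed to state it. The ground field $\Bbbk$ is
algebraically closed, algebras are finite-dimensional and basic, and functors
are $\Bbbk$-linear. Modules are finite-dimensional right modules,
$D=\Hom_\Bbbk(-,\Bbbk)$, and $\Db(B)=\Db(\mod B)$. A quasi-inverse of an
equivalence $F$ is written $F^-$. Outside Appendix~\ref{app:linear},
\emph{stably equivalent} means that the stable module categories are triangle
equivalent.

Let $B$ be a connected algebra, viewed as a category on a complete set of
orthogonal primitive idempotents. Its \emph{repetitive category} $\widehat B$
has objects $x^{[i]}$, for $x$ an object of $B$ and $i\in\bbZ$, and
\[
 \widehat B(x^{[i]},y^{[i]})=yBx,\qquad
 \widehat B(x^{[i]},y^{[i+1]})=D(xBy).
\]
We speak of \emph{same-layer} and \emph{adjacent-layer} morphisms. All other
morphism spaces are zero. Composition comes from the product of $B$ and the
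bimodule structure $(a\beta b)(h)=\beta(bha)$ of $DB$. The objects $x^{[i]}$
with $i$ fixed form the \emph{layer} $B^{[i]}\cong B$, and $\nu$ denotes the
automorphism that raises every index by one.

An automorphism $g$ of $\widehat B$ has \emph{jump} $n$ if
$g(B^{[i]})=B^{[i+n]}$ for all $i$. For $n\ne0$ the orbit algebra
$\widehat B/\langle g\rangle$ is a \emph{generalized multifold extension} of the
\emph{base} $B$. We always choose the generator $g$ with $n>0$, call $n$ the
\emph{folding number}, and define an automorphism $g_0$ of $B$ by
\begin{equation}\label{eq:g0}
 g(b^{[-n]})=g_0(b)^{[0]}\qquad(b\in B).
\end{equation}
An automorphism $\phi$ of $B$ lifts to an automorphism $\widehat\phi$ of
$\widehat B$, acting by $\phi$ on each layer and by
$\beta\mapsto\beta\circ\phi^{-1}$ between layers. The \emph{twisted $n$-fold
extension} is
\[
 T^n_\phi(B)=\widehat B/\langle\widehat\phi\nu^n\rangle .
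\]
In this case $g_0=\phi$.

For an automorphism $\sigma$ of an algebra $R$, let ${}_\sigma R$ be the
bimodule $R$ with $a\cdot x\cdot b=\sigma(a)xb$, and put
$\sigma_*=-\otimes_R{}_\sigma R$. Thus $\sigma_*(eR)\cong\sigma(e)R$ for every
idempotent $e$. A derived equivalence is \emph{standard} if it is isomorphic
to the derived tensor product with a complex of bimodules. The isomorphism
classes of standard autoequivalences of $\Db(R)$ form the derived Picard group
$\DPic_\Bbbk(R)$.

Let $\De$ be a derived equivalence class of connected hereditary algebras of
infinite representation type, and fix a member $H_\De$ of it. The class is
either \emph{affine} or \emph{wild}. The affine classes carry the usual labels
\[
 \widetilde A_{p,q}\ (p\ge q\ge1),\qquad \widetilde D_r\ (r\ge4),\qquad
 \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8 ;
\]
quivers with the same label are related by reflections, and the ranks of the
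tubes tell different labels apart. An algebra derived equivalent to $H_\De$ is
\emph{piecewise hereditary of type $\De$}.

\begin{dfn}[{cf.\ \cite[Definition~1.1]{Asa26}}]\label{def:type}
Let $B$ be piecewise hereditary of type $\De$, and let
$F:\Db(B)\to\Db(H_\De)$ be a standard equivalence. The \emph{type} of
$\La=T^n_\phi(B)$ is
\[
 \typ(\La)=\bigl(\De,\ n,\ [F\phi_*F^-]\bigr).
\]
The brackets denote the conjugacy class in $\DPic_\Bbbk(H_\De)$, which does not
depend on $F$. The type of $\widehat B/\langle g\rangle$, where $g$ has jump
$n>0$, is defined to be that of $T^n_{g_0}(B)$.
\end{dfn}

\begin{thm}\label{thm:main}
Let $\La$ and $\La'$ be twisted or generalized multifold extensions of piecewise
hereditary algebras of affine or wild type. Then the following conditions are
equivalent:
\begin{enumerate}
\item $\La$ is derived equivalent to $\La'$;
\item $\La$ is stably equivalent to $\La'$;
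\item $\typ(\La)=\typ(\La')$.
\end{enumerate}
In particular, the type depends only on the algebra and not on its presentation.
\end{thm}

The affine case is the theorem of \cite{Asa26}, and the case of trees, including
wild trees, is contained in \cite{Asa02}. The remaining wild types appear to be
new, although \cite{Asa26} announces a generalization without stating it. They
cost one additional reference, in (F6) below. The explicit list of the affine
conjugacy classes \cite[Sections~6 and~7]{Asa26} is a separate computation,
which we neither use nor repeat.

The proof in \cite{Asa26} takes the types $\widetilde D$ and $\widetilde E$ from
\cite{Asa02}. In type $\widetilde A$ it describes the stable category by
Happel's equivalence and a pushdown functor, and it lifts equivalences of a mesh
category by the theorem of Miyachi and Yekutieli \cite{MY}. Its passage to a
hereditary base uses the derived invariance of the identity component of the
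outer automorphism group, followed by a computation of finite subgroups in
three cases. It also relies on a covering theorem for derived equivalences and
on the normalization theorem of \cite{AKNY}.

None of these tools is needed here. If the base $H$ is hereditary, then $H$ is
itself an object of the stable category, with endomorphism algebra $H$. We show
that a stable equivalence can be corrected so that it sends this object to a
\emph{tilting module} over the other base. This module supplies the required
derived equivalence, so there is no functor left to lift. The twists are then
compared through a single isomorphism of bimodules.

Several ingredients come from earlier work. We keep the outline of
\cite{Asa02,Asa26}, namely reduction to a hereditary base by equivariant
tilting. The idea that the $n$th power of the Nakayama functor returns the
inverse twist is that of \cite[Lemma~4.5]{Asa26}. Our proof of equivariant
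tilting is Rickard's argument for trivial extensions
\cite[Theorem~3.1]{Ric89b}, with a twist inserted. The description of the
modules over a hereditary base goes back to Tachikawa \cite{Tac} and Yamagata
\cite{Yam}. The invariant slice used in the reduction is the construction that
Dionne, Lanzilotta and Smith \cite{DLS} use for skew group algebras. We prove
each of these ingredients in the form required. For the different question of
whether such classes of selfinjective algebras are closed under stable
equivalence, see \cite{SY}.

Section~\ref{sec:prelim} lists the standard facts that we quote, writes a
multifold extension as a trivial extension, and proves equivariant tilting.
Section~\ref{sec:twist} treats hereditary bases. Section~\ref{sec:reduction}
reduces to that case and completes the proof. In Appendix~\ref{app:linear} we
remove the triangle assumption from condition~(2).

\section{Preliminaries and conventions}\label{sec:prelim}

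We write $|R|$ for the number of simple modules of an algebra $R$, and $\prj R$
for its category of projective modules. The main text uses the following facts
without proof. Those given without a reference can be found in the books
\cite{ASS,ARS,Hap}.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A complex $T\in\Kb(\prj R)$ is \emph{tilting} if it generates
$\Kb(\prj R)$ as a thick subcategory and $\Hom(T,T[i])=0$ for $i\ne0$. Then $R$
is derived equivalent to $\End(T)$, and every derived equivalence sends the
regular module to a tilting complex \cite{Ric89a}. Derived equivalent algebras
admit a standard equivalence, and composites and quasi-inverses of standard
equivalences are standard \cite{Ric91}. Derived equivalent selfinjective
algebras are stably equivalent \cite{Ric89b}.

\item There is an isomorphism $\Hom(X,P\otimes_RDR)\cong D\Hom(P,X)$, natural in
$X\in\Db(R)$ and $P\in\Kb(\prj R)$.

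\item For a selfinjective algebra $\La$, the syzygy functor $\Om$ and the
Nakayama functor $N=-\otimes_\La D\La$ are commuting autoequivalences of
$\umod\La$. The Auslander--Reiten translation is $\tau=\Om^2N$, and $S=\Om N$ is
a Serre functor. By the uniqueness of Serre functors, a triangle equivalence of
stable categories commutes with $N$ and $\tau$ up to natural isomorphism. It
also preserves the stable Auslander--Reiten quiver.
\end{enumerate}

In the next three facts $H$ is connected, hereditary and of infinite
representation type.

\begin{enumerate}[label=\textup{(F\arabic*)},start=4]
\item Every indecomposable object of $\Db(H)$ is a shift of a preprojective,
regular or preinjective module. The Auslander--Reiten translation
$\tau_H=-\Lox_HDH[-1]$ of $\Db(H)$ restricts to the usual translation
$\Tor_1^H(-,DH)$ on modules without projective summands. Let $P_v$ be the
indecomposable projective modules. The objects $\tau_H^{-i}P_v$ $(i\in\bbZ)$ are
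the vertices $(i,v)$ of the \emph{transjective component} $\calT\cong\bbZ Q$,
where $Q$ is the connected quiver formed by the $P_v$. They are the
indecomposable preprojective modules for $i\ge0$, and the indecomposable
preinjective modules shifted by $[-1]$ for $i<0$. Each has endomorphism algebra
$\Bbbk$. If $Y,Z\in\calT$ and $\Hom(Y,Z)\ne0$, then $\calT$ contains a path,
possibly trivial, from $Y$ to $Z$.

\item For $T\in\mod H$ we have
$D\Ext^1_H(T,T)\cong\Hom(\tau_H^{-1}T,T)\cong\Hom(T,\tau_HT)$. If this space is
zero, then $T$ has at most $|H|$ nonisomorphic indecomposable summands. When
there are exactly $|H|$ of them, $T$ is a \emph{tilting module}, and
$-\Lox_{\End(T)}T:\Db(\End(T))\to\Db(H)$ is a standard equivalence.

\item Call an indecomposable object $X$ of $\Db(H)$ or of a stable category
\emph{recurrent} if $\Hom(\tau^{-m}X,X)\ne0$ for some $m\ge1$, where $\tau$ is
the Auslander--Reiten translation of that category. Every indecomposable regular
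$H$-module $X$ is recurrent. In affine type this holds because $X$ is
$\tau_H$-periodic. In wild type $\Hom_H(X,\tau_H^mX)\ne0$ for all large $m$, by
Baer \cite{Bae}.
\end{enumerate}

Over a hereditary algebra, a module without projective summands has no nonzero
map to a projective module, since the image would be projective. Hence
\begin{equation}\label{eq:vanish}
 \Hom_H(\tau_H^{-m}H,H)=0\qquad(m\ge1).
\end{equation}
So the nonrecurrent indecomposable objects of $\Db(H)$ are exactly those in the
pairwise distinct components $\calT[j]$, $j\in\bbZ$.

Write $(B,\phi)\sim(B',\psi)$ if some standard equivalence $F:\Db(B)\to\Db(B')$
satisfies $F\phi_*\cong\psi_*F$. This is an equivalence relation, and
Definition~\ref{def:type} says that
\begin{equation}\label{eq:type}
 \typ(T^n_\phi(B))=\typ(T^{n'}_\psi(B'))
 \iff n=n'\ \text{ and }\ (B,\phi)\sim(B',\psi).
\end{equation}

We shall compare functors by means of bimodules. If $G$ is an endofunctor of a
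category and $T$ is an object, then $\Hom(T,GT)$ is an $\End(T)$-bimodule, with
$a\cdot f\cdot b=G(a)fb$. A fully faithful functor $V$ and a natural isomorphism
$\eta:VG\to G'V$ give an isomorphism of $\End(T)$-bimodules
\begin{equation}\label{eq:transport}
 \Hom(T,GT)\cong\Hom(VT,G'VT),\qquad f\mapsto\eta_TV(f).
\end{equation}

\begin{lem}[{cf.\ \cite[Lemma~4.1]{Asa26}}]\label{lem:standard}
Let $G$ be a standard autoequivalence of $\Db(R)$ such that $GR$ is isomorphic to
a module. Then $G\cong-\Lox_R\Hom(R,GR)$. If $GR\cong R$, then $G\cong\theta_*$
for an algebra automorphism $\theta$ of $R$.
\end{lem}

\begin{proof}
Write $G\cong-\Lox_RY$. The cohomology of $Y$ is that of $GR$, so $Y$ is
isomorphic, in the derived category of bimodules, to
$\mathrm H^0(Y)=\Hom(R,GR)$. If $GR\cong R$, this bimodule is ${}_\theta R$, where
$\theta$ is the isomorphism $R=\End(R)\to\End(GR)\cong R$.
\end{proof}

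For an algebra automorphism $\phi$ of $B$ and an integer $n\ge1$, put
\[
 A=B^n,\qquad
 \sigma(b_1,\dots,b_n)=(\phi^{-1}(b_n),b_1,\dots,b_{n-1}),\qquad
 I=D({}_\sigma A).
\]
Thus $I$ is $DA$ with its right action twisted by $\sigma$. It is faithful on
both sides, and as a right module it is an injective cogenerator. Moreover,
\begin{equation}\label{eq:sigma}
 I\otimes_A{}_\sigma A\cong DA,\qquad
 \sigma_*(M_1,\dots,M_n)\cong(\phi_*^{-1}M_n,M_1,\dots,M_{n-1}).
\end{equation}
The trivial extension $A\ltimes I$ is the algebra $A\oplus I$ with $I^2=0$. It is
selfinjective, because $(a,\beta)\mapsto\beta(1)$ is a Frobenius form.

\begin{lem}\label{lem:trivial}
Let $g$ be an automorphism of $\widehat B$ with jump $n>0$, and form $A$ and $I$
from $\phi=g_0$. Then $\widehat B/\langle g\rangle\cong A\ltimes I$. In
particular, $\widehat B/\langle g\rangle\cong T^n_{g_0}(B)$.
\end{lem}

\begin{proof}
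Identify the factors of $A$ with the layers $B^{[1-n]},\dots,B^{[0]}$, in this
order. The objects of these layers represent the orbits. For two of them,
$X=x^{[i]}$ and $Y$, the orbit category has morphism space
$\bigoplus_r\widehat B(g^rX,Y)$. The composite of $u:g^rX\to Y$ and
$v:g^sY\to Z$ is $v*u=v\,g^s(u)$.

A same-layer morphism $g^rX\to Y$ has $r=0$, and these morphisms form the
subalgebra $A$. An adjacent-layer morphism has $r=0$ if $i<0$, and $r=-1$ if
$i=0$. For this value of $r$, the functor $\nu g^r$ agrees with $\sigma$ on
$B^{[i]}$, by \eqref{eq:g0}. So the adjacent-layer morphisms from $X$ to $Y$ form
the space $D(\sigma(X)AY)$. If $\beta$ is one of them and $a,b\in A$ are
composable with it, then $a*\beta*b=a\,\beta\,g^r(b)$ is the functional
$h\mapsto\beta(\sigma(b)ha)$. Hence the adjacent-layer morphisms form the
bimodule $I$. A product of two of them raises the layer by two and is zero.
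\end{proof}

For $n=1$, compare \cite[Theorem~2.1]{OTY}. The last assertion is the
normalization proved for piecewise hereditary $B$ in \cite[Corollary~5.3]{AKNY}.
From now on we take $A\ltimes I$ as the definition of $T^n_\phi(B)$. This allows
$\phi$ to be any algebra automorphism, whether or not it permutes the chosen
idempotents.

\begin{prp}[Equivariant tilting; cf.\ {\cite[Appendix~A]{Asa26}}]\label{prop:tilting}
If $(B,\phi)\sim(B',\psi)$, then $T^n_\phi(B)$ is derived equivalent to
$T^n_\psi(B')$ for all $n\ge1$.
\end{prp}

\begin{proof}
Write the two algebras as $A\ltimes I$ and $\La'=A'\ltimes I'$. Apply the given
equivalence in each of the $n$ factors. By \eqref{eq:sigma} this yields an
equivalence $F:\Db(A)\to\Db(A')$ with $F\sigma_*\cong\sigma'_*F$. Let
$T\in\Kb(\prj A')$ be the tilting complex $FA$, so that $\End(T)=A$.

Since $T$ generates $\Kb(\prj A')$, the complex $\widetilde T=T\otimes_{A'}\La'$
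generates $\Kb(\prj\La')$. By adjunction,
\[
 \Hom_{\La'}(\widetilde T,\widetilde T[i])\cong
 \Hom_{A'}(T,T[i])\oplus\Hom_{A'}(T,T[i]\otimes_{A'}I').
\]
We compute the second summand by applying $\sigma'_*$, then (F2), and then $F^-$:
\begin{align*}
 \Hom_{A'}(T,T[i]\otimes_{A'}I')
 &\cong\Hom_{A'}(\sigma'_*T,T[i]\otimes_{A'}DA')\\
 &\cong D\Hom_{A'}(T[i],\sigma'_*T)
 \cong D\Hom_A(A[i],\sigma_*A).
\end{align*}
Both summands therefore vanish for $i\ne0$. For $i=0$ the first is the subalgebra
$\{a\otimes1\mid a\in A\}$. By naturality and \eqref{eq:transport}, the second is
$D({}_\sigma A)=I$ as an $A$-bimodule. Its elements are represented by chain maps
that have image in $\widetilde TI'$ and vanish on $\widetilde TI'$, so its square
is zero. Thus $\widetilde T$ is a tilting complex with endomorphism algebra
$A\ltimes I$, and (F1) applies.
\end{proof}

\section{Recovering the twist from a tilting module}\label{sec:twist}

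Let $H$ be connected, hereditary and of infinite representation type, and let
$\La=T^n_\phi(H)=A\ltimes I$. We identify $H$ with the first factor of $A$, and
$A$ with $\La/I$. This gives inclusions $\mod H\subseteq\mod A\subseteq\mod\La$.
The symbols $\Om$, $N$ and $\tau$ refer to the stable category.

\begin{lem}\label{lem:modules}
With this notation:
\begin{enumerate}
\item\label{it:full} The functor $\mod A\to\umod\La$ is fully faithful.
\item\label{it:N} On $\mod A$ there is a natural isomorphism $N\cong\sigma_*$. Thus
$N$ permutes the $n$ factors of $\mod A$ cyclically, and $N^n\cong\phi_*^{-1}$ on
$\mod H$.
\item\label{it:tau} On $H$-modules without projective summands there is a natural
isomorphism $\tau\cong\tau_H$. Thus $\tau^{-1}\cong\tau_H^{-1}$ on $H$-modules
without injective summands.
\item\label{it:dense} If $X$ is an indecomposable $\La$-module, then $X$ or $\Om X$
is isomorphic in $\umod\La$ to an $A$-module.
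\end{enumerate}
\end{lem}

\begin{proof}
Since $I$ is faithful over $A$ and $I^2=0$, we have
\begin{equation}\label{eq:ann}
 \{z\in\La\mid zI=0\}=I.
\end{equation}
Since $A$ is hereditary, an $A$-module $M$ without projective summands satisfies
\begin{equation}\label{eq:tensor}
 M\otimes_AI\cong D\Hom_A(M,{}_\sigma A)=0.
\end{equation}

(\ref{it:full}) By \eqref{eq:ann}, a map from an $A$-module to a free module
$\La^r$ has image in $I^r$. A map from $\La^r$ to an $A$-module vanishes on $I^r$.
So no nonzero map of $A$-modules factors through a projective $\La$-module.

(\ref{it:N}) The dual of \eqref{eq:ann} reads
$D\La/(I\cdot D\La)\cong DI={}_\sigma A$. Hence
$M\otimes_\La D\La\cong M\otimes_A{}_\sigma A$ for $M\in\mod A$. The rest follows
from \eqref{eq:sigma}.

(\ref{it:tau}) Let $0\to P_1\to P_0\to M\to0$ be a projective resolution over $A$
of such a module $M$. We tensor it with $\La$. In view of \eqref{eq:tensor} we get
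an exact sequence of $\La$-modules
\[
 0\to\Tor_1^A(M,I)\to P_1\otimes_A\La\to P_0\otimes_A\La\to M\to0 .
\]
So $\Om^2M\cong\Tor^A_1(M,I)$, naturally in $M$. By (\ref{it:N}) and
\eqref{eq:sigma},
\[
 \tau M\cong\sigma_*\Tor_1^A(M,I)\cong\Tor_1^A(M,DA)=\tau_HM .
\]

(\ref{it:dense}) The $A$-module $XI$ is a quotient of a sum of copies of $I$. It is
therefore injective, as $A$ is hereditary. Over the subalgebra $A$ we can thus
write $X=M\oplus P\oplus XI$, with $P$ projective and $M$ without projective
summands. We have $MI=0$ by \eqref{eq:tensor}, so $M$ and $P\oplus XI$ are
$\La$-submodules. If $X=M$, we are done. Otherwise $X=P\oplus XI$ and $XI=PI$. The
multiplication map $P\otimes_A\La\to X$ is then surjective. Its kernel lies in
$P\otimes_AI$ and is annihilated by $I$.
\end{proof}

\begin{lem}\label{lem:move}
The indecomposable preprojective $H$-modules lie in a single component $\calC$ of
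the stable Auslander--Reiten quiver of $\La$. Suppose that the indecomposable
summands of $X\in\umod\La$ are nonrecurrent and lie in one component. Then
$\Om^iN^jX$ is isomorphic to a preprojective $H$-module for some $i,j\in\bbZ$.
\end{lem}

\begin{proof}
Let $M$ be an indecomposable preprojective $H$-module. By (F3) and
Lemma~\ref{lem:modules},
\[
 \Ext^1_\La(\tau_H^{-1}M,M)\cong D\uHom_\La(M,M)=D\End_H(M)\cong\Bbbk .
\]
Every nonsplit extension in this space is therefore almost split. In particular,
the almost split sequence of $\mod H$ starting at $M$ remains almost split in
$\mod\La$. It follows that the preprojective component of $H$ lies in one component
$\calC$ and is closed under successors there. The union of its $\tau$-orbits is
closed under successors and predecessors, so it is all of $\calC$. Hence a high
power of $\tau^{-1}$ moves any finite subset of $\calC$ into the preprojective
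component of $H$.

As $\tau=\Om^2N$, it remains to move one nonrecurrent indecomposable object $Y$ into
$\calC$ by powers of $\Om$ and $N$. By Lemma~\ref{lem:modules}(\ref{it:dense}) and
(\ref{it:N}) we may assume that $Y\in\mod H$. Then $Y$ is not regular, by (F6) and
Lemma~\ref{lem:modules}(\ref{it:full}) and (\ref{it:tau}). If $Y$ is preprojective,
it lies in $\calC$. If it is preinjective, then some $\tau^{-m}Y$ is an injective
$H$-module, and so a summand of $I\cong\Om A$. Thus $\Om^{-1}\tau^{-m}Y$ is an
indecomposable projective $A$-module, and a power of $N$ turns it into a projective
$H$-module.
\end{proof}

\begin{thm}[Hereditary criterion]\label{thm:hereditary}
Let $H$ and $H'$ be connected hereditary algebras of infinite representation type.
If $\La=T^n_\phi(H)$ is stably equivalent to $\La'=T^{n'}_\psi(H')$, then $n=n'$ and
$(H,\phi)\sim(H',\psi)$.
\end{thm}

\begin{proof}
Let $V:\umod\La\to\umod\La'$ be a triangle equivalence.

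\step{1}{The tilting module.}
By \eqref{eq:vanish} and Lemma~\ref{lem:modules}, we have
$\uHom_\La(\tau^{-m}H,H)=0$ for $m\ge1$. Therefore
\begin{equation}\label{eq:rigid}
 \uHom_{\La'}(\tau^{-m}VH,VH)=0\qquad(m\ge1).
\end{equation}
So the indecomposable summands of $VH$ are nonrecurrent, and they all lie in the
component $V\calC$. By Lemma~\ref{lem:move} we may replace $V$ by some $\Om^iN^jV$
and assume that $T=VH$ is a preprojective $H'$-module. The new functor still
commutes with $N$ and $\tau$, and \eqref{eq:rigid} still holds.

By Lemma~\ref{lem:modules}(\ref{it:full}), the functor $V$ identifies
$H=\End_H(H)$ with $\End_{H'}(T)$. In particular, $T$ has $|H|$ nonisomorphic
indecomposable summands. The case $m=1$ of \eqref{eq:rigid} says that
$\Hom_{H'}(\tau_{H'}^{-1}T,T)=0$. Hence $|H|\le|H'|$ by (F5). The same argument
for $V^-$ gives the opposite inequality, so $T$ is a tilting module.

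\step{2}{The folding number.}
We have $N^nH\cong\phi_*^{-1}H\cong H$, and hence $N^nT\cong T$. Since $N$ permutes
the $n'$ factors of $\mod A'$ cyclically and $T$ lies in the first one, $n'$ divides
$n$. By symmetry $n=n'$. It follows that $\psi_*^{-1}T\cong N^nT\cong T$.

\step{3}{The twist.}
The standard equivalence $E=-\Lox_HT:\Db(H)\to\Db(H')$ sends $H$ to $T$ and agrees
with $V$ on the endomorphisms of $H$. Put $G=E^-\psi_*^{-1}E$. Then $GH\cong H$ by
step~(2). We apply \eqref{eq:transport} in turn to $E$, to the embedding
$\mod H'\to\umod\La'$, to $V$, and to the embedding $\mod H\to\umod\La$. This gives
isomorphisms of $H$-bimodules
\begin{align*}
 \Hom(H,GH)&\cong\Hom_{H'}(T,\psi_*^{-1}T)\cong\uHom_{\La'}(T,N^nT)\\
 &\cong\uHom_\La(H,N^nH)\cong\Hom_H(H,\phi_*^{-1}H).
\end{align*}
Lemma~\ref{lem:standard} now shows that $G\cong\phi_*^{-1}$, that is,
$E\phi_*\cong\psi_*E$.
\end{proof}

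\section{Piecewise hereditary reduction}\label{sec:reduction}

We do not prescribe the orientation of the hereditary quiver. It is read off from a
slice of the transjective component that the twist preserves, as in \cite{DLS}.
For this reason no cases have to be distinguished.

\begin{prp}[Hereditary reduction]\label{prop:reduction}
Let $B$ be piecewise hereditary of affine or wild type $\De$, and let $\phi$ be an
automorphism of $B$. Then $(B,\phi)\sim(H,\theta)$ for some connected hereditary
algebra $H$ of infinite representation type and some automorphism $\theta$ of $H$.
\end{prp}

\begin{proof}
Put $C=H_\De$, choose a standard equivalence $F:\Db(B)\to\Db(C)$, and let
$G=F\phi_*F^-$. In this proof $\tau$ stands for $\tau_C$, and $\calT$ is the
transjective component of $\Db(C)$.

\step{1}{A finite orbit in $\calT$.}
Since $\phi_*$ permutes the simple $B$-modules, some power $G^r$ with $r\ge1$ acts
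trivially on the Grothendieck group. Let $P$ be a simple projective $C$-module. Then
$G^rP$ is a shift of a module with the dimension vector of $P$, so $G^rP\cong P[s]$
for some $s$. The set
\[
 \{i\in\bbZ\mid\Hom(FB,P[i])\ne0\}=\{i\in\bbZ\mid\mathrm H^i(F^-P)\ne0\}
\]
is finite and nonempty. It is invariant under translation by $s$, because
$G(FB)\cong FB$. Hence $s=0$ and $G^rP\cong P$.

The object $GP$ is not recurrent, so $G\calT=\calT[j]$ for some $j$. Now
$\calT=G^r\calT=\calT[rj]$ forces $j=0$. Thus $P,GP,\dots,G^{r-1}P$ form a
$G$-orbit in $\calT$. Applying a high power of $\tau^{-1}$, we obtain a finite
$G$-orbit $O$ of nonprojective preprojective modules.

\step{2}{An invariant tilting module.}
Let $\calU$ be the set of vertices of $\calT$ that can be reached from $O$ by a
path, possibly trivial. It is $G$-invariant and closed under successors. The arrows
of $\calT\cong\bbZ Q$ never decrease the first coordinate, so $\calU$ consists of
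nonprojective preprojective modules. As $Q$ is connected and has an arrow, there are
paths from any vertex $Y$ to $\tau^{-1}Y$ and to every $\tau$-orbit. Therefore
$\calU$ meets each $\tau$-orbit in a half-line $\{\tau^{-i}T_v\mid i\ge0\}$.

The $T_v$ are exactly the vertices $Y\in\calU$ with $\tau Y\notin\calU$. So $G$
permutes them, and $T=\bigoplus_vT_v$ satisfies $GT\cong T$. By (F4),
\begin{equation}\label{eq:outside}
 \Hom(T,Z)=0\qquad(Z\in\calT\setminus\calU).
\end{equation}
In particular, $\Hom(T,\tau T)=0$. Since $T$ has $|C|$ nonisomorphic indecomposable
summands, it is a tilting module by (F5).

\step{3}{Its endomorphism algebra.}
Put $H=\End_C(T)$, and consider the almost split sequence
$0\to\tau T_v\to M\to T_v\to0$. Since $\Hom(T,\tau T_v)=0$, it identifies
$\Hom(T,M)$ with the radical of the indecomposable projective $H$-module
$\Hom(T,T_v)$. Let $Z$ be an indecomposable summand of $M$. There is an arrow
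$\tau Z\to\tau T_v$ in $\calT$, so $\tau Z\notin\calU$. Thus either $Z$ is a summand
of $T$, or $Z\notin\calU$ and \eqref{eq:outside} applies. Hence $\Hom(T,M)$ is
projective, and $H$ is hereditary.

Being derived equivalent to $C$, the algebra $H$ is connected and of infinite
representation type. Let $E=-\Lox_HT$. The standard autoequivalence $E^-GE$ sends $H$
to $E^-GT\cong H$. By Lemma~\ref{lem:standard} it is isomorphic to some $\theta_*$.
Thus $E^-F$ shows that $(B,\phi)\sim(H,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trivial} we may assume that $\La=T^n_\phi(B)$ and
$\La'=T^{n'}_\psi(B')$.

(1) $\Rightarrow$ (2). This is part of (F1).

(2) $\Rightarrow$ (3). Proposition~\ref{prop:reduction} gives
$(B,\phi)\sim(H,\theta)$ and $(B',\psi)\sim(H',\theta')$ with $H$ and $H'$
hereditary. By Proposition~\ref{prop:tilting} and (F1), the algebras $T^n_\theta(H)$
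and $T^{n'}_{\theta'}(H')$ are stably equivalent to $\La$ and $\La'$ respectively,
and hence to each other. Theorem~\ref{thm:hereditary} yields $n=n'$ and
$(H,\theta)\sim(H',\theta')$. So $(B,\phi)\sim(B',\psi)$, and the types agree by
\eqref{eq:type}.

(3) $\Rightarrow$ (1). Combine \eqref{eq:type} with Proposition~\ref{prop:tilting}.
\end{proof}

\appendix

\section{Stable equivalences that are only linear}\label{app:linear}

Asashiba shows in \cite[Appendix~C]{Asa26} that the equivalence in condition~(2) need
not preserve triangles. His idea is to replace $N^n$ by the power $S^{2n}$ of the
Serre functor. The same replacement works in our proof.

We quote two further facts. First, standard equivalences between hereditary algebras
commute with the functors $\tau_H$ of (F4) \cite[Section~5]{Ric91}. Second, for
selfinjective algebras without blocks of Loewy length two, any equivalence of stable
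categories induces an isomorphism of stable translation quivers
\cite[Corollary~X.1.9]{ARS}.

\begin{prp}
Let $\La$ and $\La'$ be as in Theorem~\ref{thm:main}. If there is a $\Bbbk$-linear
equivalence $V:\umod\La\to\umod\La'$, then $\typ(\La)=\typ(\La')$.
\end{prp}

\begin{proof}
As in the proof of Theorem~\ref{thm:main}, we may assume that $\La=T^n_\phi(H)$ and
$\La'=T^{n'}_\psi(H')$ with hereditary bases. Every block of $\La$ contains a factor
of $A$, and the radical of this factor does not annihilate the faithful $A$-module
$I\subseteq\rad\La$. So every block has Loewy length at least three, and likewise for
$\La'$. Hence $V$ preserves components and commutes with $\tau$ on objects.

Being a linear equivalence, $V$ commutes with the Serre functor $S$ up to natural
isomorphism. It therefore commutes with $N\cong S^2\tau^{-1}$ on objects. Steps (1)
and (2) in the proof of Theorem~\ref{thm:hereditary} use nothing more. So $n=n'$, and
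we may assume that $T=VH$ is a preprojective tilting $H'$-module with
$\psi_*T\cong T$. Put $E=-\Lox_HT$ and
\[
 G=E^-\tau_{H'}^{-n}\psi_*E\cong\tau_H^{-n}E^-\psi_*E .
\]
Then $GH\cong\tau_H^{-n}H$ is a module.

By Lemma~\ref{lem:modules}, the functor $S^{-2n}\cong\tau^{-n}N^{-n}$ is naturally
isomorphic to $\tau_H^{-n}\phi_*$ on preprojective $H$-modules, and to
$\tau_{H'}^{-n}\psi_*$ on preprojective $H'$-modules. Thus \eqref{eq:transport} gives
isomorphisms of $H$-bimodules
\begin{align*}
 \Hom(H,GH)&\cong\Hom_{H'}(T,\tau_{H'}^{-n}\psi_*T)\cong\uHom_{\La'}(T,S^{-2n}T)\\
 &\cong\uHom_\La(H,S^{-2n}H)\cong\Hom_H(H,\tau_H^{-n}\phi_*H).
\end{align*}
By Lemma~\ref{lem:standard}, $G\cong\tau_H^{-n}\phi_*$. Cancelling $\tau_H^{-n}$ leaves
$E^-\psi_*E\cong\phi_*$, and \eqref{eq:type} completes the proof.
\end{proof}

\end{document}
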